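\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\bbZ}{\mathbb{Z}}
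\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Kb}{{\bar K}}

\begin{document}

\title{The BSD rank conjecture and the odd part of a Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (Primary) 11G10, 14F22, 14G10 (Secondary)}
\keywords{Birch--Swinnerton-Dyer conjecture, finitely generated fields,
Tate--Shafarevich groups, Brauer groups, alterations}

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field of characteristic $p>0$.
Ertl, Keller and Qin showed that the BSD rank conjecture for $A$ holds exactly when its
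Tate--Shafarevich group, or any one primary component of it, has finite exponent.
We give a short proof which treats all primes, including $p$, together.
Up to finite exponent, we identify the Tate--Shafarevich group with an eigenspace of a
finite group acting on the Brauer group of one smooth projective variety over $\bbF_p$.

\medskip
\noindent\textsc{R\'esum\'e.}
Soit $A$ une vari\'et\'e ab\'elienne sur un corps de type fini de caract\'eristique $p>0$.
D'apr\`es Ertl, Keller et Qin, la conjecture de BSD sur le rang de $A$ \'equivaut \`a ce que
son groupe de Tate--Shafarevich, ou l'une quelconque de ses composantes primaires, soit
d'exposant fini. Nous en donnons une preuve courte, qui traite tous les nombres premiers
\`a la fois.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{A conjecture of Tate}

Let $K$ be a finitely generated field of characteristic $p>0$, of transcendence degree $m$
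over $k=\bbF_p$, and let $A/K$ be an abelian variety. Spread $A$ out to an abelian scheme
$\sA$ over a smooth integral $k$-variety $\sY$ with function field $K$, and put
\[
\Phi_i(\sA/\sY,s)=\prod_{y\in|\sY|}
\det\bigl(1-q_y^{-s}\gamma_y\mid \rH^i(\sA_{\bar y},\bbQ_\ell)\bigr)^{-1}.
\]
Here $\ell\neq p$, and $q_y$ and $\gamma_y$ are the cardinality and the geometric Frobenius
of the residue field of the closed point $y$. This is a rational function of $p^{-s}$, and
the product is absolutely convergent when $\Re(s)>m+i/2$. The same estimate on a proper closed
subset of $\sY$ shows that the order of $\Phi_1(s)=\Phi_1(\sA/\sY,s)$ at $s=m$ is unchanged
when $\sY$ shrinks. So the \emph{defect}
\[
\delta(A)=\ord_{s=m}\Phi_1(s)-\rk A(K)
\]
is an invariant of $A/K$. Tate \cite{Tate65} extended the rank conjecture of Birch and
Swinnerton-Dyer as follows.

\begin{conjecture*}[B+S-D]
$\delta(A)=0$.
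\end{conjecture*}

\subsection*{Main Theorems}

\subsubsection*{The Tate--Shafarevich group as obstruction}
Following \cite{EKQ}, set
\[
\Sha(A/K)=\ker\Bigl(\rH^1(K,A)\longrightarrow\prod_v \rH^1(K_v^{\sh},A)\Bigr),
\]
where $v$ ranges over all discrete valuations of $K$. Our aim is a new proof of the main
theorem of Ertl, Keller and Qin \cite[Thm.\,A]{EKQ}.

\begin{theorem*}[A]
One has $\rk A(K)\leqslant\ord_{s=m}\Phi_1(s)$, and the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Sha(A/K)(\ell)$ is finite for at least one prime $\ell\neq p$.
\item[(1$'$)] The prime-to-$p$ part of $\Sha(A/K)$ is finite.
\item[(2)] $\Sha(A/K)(p)$ has finite exponent.
\item[(3)] $\Sha(A/K)$ has finite exponent.
\item[(4)] $\rk A(K)=\ord_{s=m}\Phi_1(s)$.
\end{itemize}
If they fail, then $\Sha(A/K)$ contains a copy of $\bbQ/\bbZ$.
\end{theorem*}

\begin{remark*}
For $m=1$ this goes back to Artin--Tate \cite{Tate66} and Milne \cite{Milne75} for Jacobians,
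and to Schneider \cite{Schneider} and Kato--Trihan \cite{KT} in general. Keller \cite{Keller}
treated the prime-to-$p$ part for abelian schemes over a smooth projective base.

The proof in \cite{EKQ} has separate parts. For $\ell\neq p$, it splits a descent sequence by
comparing the N\'eron--Tate height with a Yoneda pairing. For $\ell=p$, it combines the rigid
cohomology of open varieties, a theory of unramified Brauer groups of fibrations, Zarhin's
theorem on the Tate conjecture, and D'Addezio's theorem \cite{DA}. The vanishing of
$\Sha(A/K)(\ell)$ for almost all $\ell$ comes from a further paper of Qin
\cite[Thm.\,1.3]{Qin}. We use none of these, and no earlier case of Theorem~A. The general
results of \cite{EKQ} on fibrations are not reproved here.
\end{remark*}

\subsubsection*{Passage to a smooth projective variety}
We transfer both the defect and the Tate--Shafarevich group to one smooth projective variety
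over $k$, where classical arguments apply.

\begin{theorem*}[B]
Suppose $A\neq0$. There are a smooth projective $k$-variety $X$, a finite group $G$ acting on
$X$, and a character $\chi\colon G\to\{\pm1\}$ with the following properties.
\begin{itemize}
\item[(i)] For every prime $\ell$, including $p$, the multiplicity of $1$ as an eigenvalue of
Frobenius on $(V_\ell\Br(X_\kb))^\chi$ is $\delta(A)$.
\item[(ii)] There is a homomorphism $\Sha(A/K)\to\Br(X)^\chi$ whose kernel and cokernel have
finite exponent.
\end{itemize}
\end{theorem*}

The variety $X$ is an alteration of the dual abelian scheme of $\sA$, equivariant for the
inversion $[-1]$. The Brauer group of an abelian scheme receives contributions from the
cohomology of the fibres in degrees $0$, $1$ and $2$. Only degree $1$ concerns $\Sha(A/K)$,
and it is the only one on which $[-1]$ acts by $-1$. By keeping the odd part, we discard the
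Tate conjectures for the base and for the generic fibre without having to know them.

\begin{remark*}
The closest earlier argument is due to Kahn \cite[Cor.\,2]{Kahn}. For $m=1$, he deduces the
equivalences from a Chow motive cut out of a smooth projective surface, and he proves the
analogue of~(i). Separating degrees by multiplication maps is Lieberman's trick, and
Skorobogatov \cite[\S3]{Sko} uses the action of $[-1]$ on Brauer groups to reprove D'Addezio's
theorem. Section~\ref{sec:L} is an equivariant version of an argument of Tate \cite{Tate65},
recalled in \cite[\S1]{EKQ}. Section~\ref{sec:Br} adapts the method of Tate and Milne
\cite{Tate66,Milne86}. Restriction to curves, in Lemmata~\ref{lem:descent}
and~\ref{lem:curve}, is a device of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS13}. It is
combined with Artin's theorem in \cite[\S3.4]{EKQ}, and equivariant alterations occur in
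\cite[\S2.3]{EKQ}. Our contribution is the reduction to the odd part of a single alteration,
together with a direct proof of~(ii) which needs no proper model of $K$ and no fibration of $X$.
\end{remark*}

\subsection*{Outline of proofs}
In Section~\ref{sec:L}, we construct $X$ and express $\delta(A)$ through its second cohomology.
In Section~\ref{sec:Br}, we prove Theorem~B\,(i) and deduce that $\Br(X)^\chi$ has finite
exponent if $\delta(A)=0$ and contains $\bbQ/\bbZ$ otherwise. Section~\ref{sec:Sha} proves
Theorem~B\,(ii). One inclusion comes from N\'eron models over discrete valuation rings, the
other from one fixed curve. Theorem~A follows in Section~\ref{sec:end}.

\subsection*{Notation and Terminology}

\subsubsection*{Fields}
Throughout, $k=\bbF_p$. Its absolute Galois group is $G_k$, and $\gamma\in G_k$ is the geometric
Frobenius. For a finite-dimensional representation $V$ of $G_k$, let $\mu(V)$ be the dimension
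of the generalised $1$-eigenspace of $\gamma$. Discrete valuations have rank one, and $K_v^{\sh}$
is the fraction field of a strict Henselisation of the valuation ring of $v$.

\subsubsection*{Schemes and cohomology}
Varieties need not be geometrically connected. The set of codimension-one points of $Y$ is $Y^1$.
Cohomology is \'etale unless marked otherwise, and $\Br(Y)=\rH^2(Y,\Gm)$.

\subsubsection*{Abelian groups}
We write $M[n]$ for the $n$-torsion and $M(\ell)$ for the $\ell$-primary torsion of $M$, and put
$T_\ell M=\varprojlim M[\ell^n]$ and $V_\ell M=T_\ell M\otimes\bbQ$. If $G$ acts on $M$, then
$M^\chi$ is the subgroup on which it acts through $\chi$.

Write $M\sim M'$ if there are homomorphisms in both directions whose two composites are
multiplication by the same positive integer. This equivalence relation preserves the properties
of having finite exponent and of containing $\bbQ/\bbZ$. If $n$ kills the kernel and cokernel of
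$f\colon M\to M'$, then $y\mapsto nf^{-1}(ny)$ is a well-defined map back, so $M\sim M'$. This
map is equivariant if $f$ is, and then the relation passes to invariants and to $\chi$-parts.

\section{$L$-functions and the defect of the BSD rank conjecture}\label{sec:L}

In this section we construct $(X,G,\chi)$ and compute $\delta(A)$ on $X$
(Proposition~\ref{prop:defect}). Theorem~A is trivial for $A=0$, so we assume
$g=\dim A\geqslant1$.

\subsection{An equivariant alteration}

We use the following form of de Jong's theorem \cite[Thm.\,5.13, Cor.\,5.15]{dJ}; see also
\cite[\S4.1]{CD}.

\begin{theorem}[de Jong]\label{thm:dJ}
Let a finite group $\Delta$ act on an integral projective variety $Z$ over the perfect field $k$.
There are a surjection of finite groups $G\to\Delta$, a smooth integral projective $k$-variety
$X$ with an action of $G$, and an equivariant, surjective, generically finite morphism $X\to Z$
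such that $k(X)^G/k(Z)^\Delta$ is purely inseparable.
\end{theorem}

\begin{notation}\label{not:X}
Let $B$ be the dual of $A$, so that $A=\Pic^0_{B/K}$, and let $\iota=[-1]_B$. Recall that
\begin{equation}\label{eq:iota}
1-\iota^*\ \text{ maps }\Pic_{B/K}\text{ into }A,\qquad
[n]_B^*=n\ \text{ on }A\quad(n\in\bbZ).
\end{equation}
After shrinking $\sY$, extend $B$ to an abelian scheme $\rho\colon\sB\to\sY$ with $\sB$
quasi-projective over $k$. Its dimension is $d=m+g$. Take any projective compactification of
$\sB$, and let $Z$ be the closure of the graph of $\iota$ in its square. Then $Z$ is a
compactification to which $\iota$ extends. Theorem~\ref{thm:dJ}, for
$\Delta=\langle\iota\rangle=\{\pm1\}$, gives
\[
\pi\colon X\longrightarrow Z,\qquad \chi\colon G\longrightarrow\{\pm1\}.
\]
Since $\iota\neq\mathrm{id}$, we may assume that $G$ acts faithfully on $X$. We let $G$ act on
$B$ and $\sB$ through $\chi$. Put $G_0=\ker\chi$, $E=K(B)$ and $L=k(X)$. Then $L^{G_0}=E\,L^G$,
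which is purely inseparable over $E$. We can therefore choose an $\iota$-stable dense open
$\sB^\circ\subseteq\sB$, with preimage $X^\circ\subseteq X$, such that $X^\circ\to\sB^\circ$ is an
\'etale $G_0$-cover followed by a finite flat radicial morphism.
\end{notation}

A finite locally free morphism has a norm map $\Nm$ on $\rH^i(-,\Gm)$, compatible with
localisation. For $X^\circ\to\sB^\circ$, and for $L/E$, the norm of a unit $x$ is
$\prod_{\sigma\in G_0}\sigma(x)^{[L^{G_0}:E]}$. Hence
\begin{equation}\label{eq:norm}
\Nm\circ\pi^*=[L:E],\qquad \pi^*\circ\Nm=[L:E]\ \text{ on $G_0$-invariant classes}.
\end{equation}

\subsection{Tate's birational invariant with a character}

Fix $\ell\neq p$. For a $k$-variety $Y$ with an action of $G$, put
\[
\zeta(Y,\chi,s)=\prod_i\det\bigl(1-p^{-s}\gamma\mid
\rH^i_c(Y_\kb,\bbQ_\ell)^\chi\bigr)^{(-1)^{i+1}}.
\]
By Deligne \cite{WeilI}, \cite[3.3.4]{WeilII}, the eigenvalues of $\gamma$ on $\rH^i_c$ have
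absolute value at most $p^{i/2}$, with equality if $Y$ is smooth and projective. For $Y$ one of
$X$, $X^\circ$, $\sB^\circ$, $\sB$, define
\[
z(Y)=\rk\,(\sO(Y)^\times)^\chi-\rk\Pic(Y)^\chi-\ord_{s=d-1}\zeta(Y,\chi,s).
\]
The two ranks are finite for $X$. The next proof shows that they are finite in the other three
cases as well.

\begin{lemma}\label{lem:z}
$z(X)=z(X^\circ)=z(\sB^\circ)=z(\sB)$.
\end{lemma}

\begin{proof}
The middle equality holds term by term. For the ranks this follows from \eqref{eq:norm}. For the
zeta functions it follows from
$\rH^i_c(\sB^\circ_\kb,\bbQ_\ell)=\rH^i_c(X^\circ_\kb,\bbQ_\ell)^{G_0}$.

Now let $Y$ be $X$ or $\sB$, let $Y'=Y\setminus Y^\circ$, and let $\Lambda$ be the group of
divisors on $Y$ supported in $Y'$. There is an equivariant exact sequence
\[
0\to\sO(Y)^\times\to\sO(Y^\circ)^\times\to\Lambda\to\Pic(Y)\to\Pic(Y^\circ)\to0,
\]
and $\zeta(Y,\chi,s)=\zeta(Y^\circ,\chi,s)\,\zeta(Y',\chi,s)$. Thus
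\[
z(Y^\circ)-z(Y)=\rk\Lambda^\chi+\ord_{s=d-1}\zeta(Y',\chi,s).
\]
As $\dim Y'\leqslant d-1$, the eigenvalue $p^{d-1}$ can occur only on
$\rH^{2d-2}_c(Y'_\kb,\bbQ_\ell)$. The $(d-1)$-st Tate twist of this space is the permutation
representation on the $(d-1)$-dimensional components of $Y'_\kb$. On it $\gamma$ has finite order
and fixed space $\Lambda\otimes\bbQ_\ell$. So $\zeta(Y',\chi,s)$ has order $-\rk\Lambda^\chi$ at
$d-1$, and $z(Y^\circ)=z(Y)$.
\end{proof}

\begin{proposition}\label{prop:defect}
For $\ell\neq p$,
\[
\delta(A)=\mu\bigl(\rH^2(X_\kb,\bbQ_\ell(1))^\chi\bigr)
-\mu\bigl(\NS(X_\kb)_\bbQ^\chi\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:z}, it is enough to show that the two sides are $z(\sB)$ and $z(X)$.

The units on $\sB$ come from $\sY$, and so does the kernel of the surjection
$\Pic(\sB)\to\Pic(B)$. Both are therefore fixed by $\iota$. With \eqref{eq:iota}, this gives
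$\rk\,(\sO(\sB)^\times)^\chi=0$ and $\rk\Pic(\sB)^\chi=\rk A(K)$. Next, $\iota$ acts on
$\rR^i\rho_*\bbQ_\ell$ by $(-1)^i$. The Leray spectral sequence and the trace formula give
\[
\zeta(\sB,\chi,s)=\prod_{i\text{ odd}}\Phi_i(\sB/\sY,s)^{-1}.
\]
For $i\leqslant 2g-3$ we have $m+i/2<d-1$, so $\Phi_i$ has neither a zero nor a pole at $d-1$.
Poincar\'e duality and the Weil pairing give
$\rH^{2g-1}(\sB_{\bar y},\bbQ_\ell)\cong\rH^1(\sA_{\bar y},\bbQ_\ell)(1-g)$, so that
$\Phi_{2g-1}(\sB/\sY,s)=\Phi_1(s-g+1)$. Hence $z(\sB)=\delta(A)$.

The group $\sO(X)^\times$ is finite. Since $\Pic^0(X_\kb)$ is torsion and $\gamma$ has finite order
on $\NS(X_\kb)$, we have $\rk\Pic(X)^\chi=\mu(\NS(X_\kb)^\chi_\bbQ)$. By weights,
$\zeta(X,\chi,s)$ has a pole of order $\mu(\rH^{2d-2}(X_\kb,\bbQ_\ell(d-1))^\chi)$ at $d-1$.
This space is dual to $\rH^2(X_\kb,\bbQ_\ell(1))^\chi$, because $\chi=\chi^{-1}$. So $z(X)$ is the
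right-hand side.
\end{proof}

\section{The Brauer group as an obstruction}\label{sec:Br}

Here we show that $\Br(X)^\chi$ detects the vanishing of $\delta(A)$ at every prime
(Theorem~\ref{thm:Br}). Only smooth projective varieties occur in this section.

\subsection{The geometric Brauer group}

Let $Y$ be smooth and projective over an algebraically closed field of characteristic $p$, with
ring of Witt vectors $W$. Put
\[
H_\ell(Y)=\rH^2(Y,\bbQ_\ell(1))\quad(\ell\neq p),\qquad
H_p(Y)=\rH^2_\cris(Y/W)[1/p]^{F=p}.
\]
We recall the structure of $\Br(Y)$.

\begin{theorem}[Grothendieck, Gabber, Illusie]\label{thm:structure}
For every prime $\ell$, the $\bbZ_\ell$-module $T_\ell\Br(Y)$ is free of finite rank, and there is
a functorial exact sequence
\[
0\to\NS(Y)\otimes\bbQ_\ell\to H_\ell(Y)\to V_\ell\Br(Y)\to0.
\]
The quotient of $\Br(Y)$ by its maximal divisible subgroup
$\bigoplus_\ell V_\ell\Br(Y)/T_\ell\Br(Y)$ has finite exponent.
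\end{theorem}

Away from $p$, this is \cite[\S8]{BrIII} together with Gabber's theorem \cite{Gabber} that
$\rH^3(Y,\bbZ_\ell)$ is torsion-free for almost all $\ell$. At $p$, see
\cite[II, Thm.\,5.5, (5.8.5), Prop.\,5.9 and its proof]{Illusie}. A self-contained proof of the
last assertion at $p$ is given by Petrov in \cite[Thm.\,A.1]{Sko}.

From now on we abbreviate $V_\ell=V_\ell\Br(X_\kb)$ and $T_\ell=T_\ell\Br(X_\kb)$. The next
statement contains Theorem~B\,(i).

\begin{proposition}\label{prop:indep}
For every prime $\ell$ we have $\mu(V_\ell^\chi)=\delta(A)$. For $\ell\neq p$, the characteristic
polynomial $Q$ of $\gamma$ on $V_\ell^\chi$ lies in $\bbQ[t]$ and is independent of $\ell$.
\end{proposition}

\begin{proof}
For a smooth projective variety over a finite field, the trace of the Frobenius endomorphism on
$\rH^2$ is a rational number, the same in every $\ell$-adic theory and in crystalline cohomology
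\cite{WeilI,KM}. Let $\mathrm{Fr}$ be the Frobenius endomorphism of $X$. For $\sigma\in G$ and
$n\geqslant1$, the map $\sigma\circ\mathrm{Fr}^n$ is the Frobenius endomorphism of a twist of
$X_{\bbF_{p^n}}$, so this applies to it. Averaging against $\chi$, we see that the traces of all
$\mathrm{Fr}^n$ on the $\chi$-part of $\rH^2$ are rational and independent of the theory. Hence one
polynomial $P\in\bbQ[t]$ is the characteristic polynomial of $\gamma$ on $H_\ell(X_\kb)^\chi$ for
all $\ell\neq p$, and also of $F/p$ on the $\bbQ_p$-vector space
$M=\rH^2_\cris(X/\bbZ_p)[1/p]^\chi$.

By the Dieudonn\'e--Manin classification, $H_p(X_\kb)^\chi=(M\otimes W(\kb))^{F=p}$ is a
$\bbQ_p$-form of the slope-one part of $M\otimes W(\kb)$. On it $\gamma$ agrees with
$(F/p)\otimes1$ (cf.\ \cite[Lem.\,5.1]{Milne86}). So the eigenvalues of $\gamma$ on
$H_p(X_\kb)^\chi$ are the roots of $P$ which are $p$-adic units, with their multiplicities. In
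particular, $\mu(H_\ell(X_\kb)^\chi)$ is the same for all primes $\ell$. Both claims now follow from
the exact sequence of Theorem~\ref{thm:structure} and Proposition~\ref{prop:defect}.
\end{proof}

\subsection{Descent to the finite field}

The following lemma is known (cf.\ \cite{CTS13} and \cite[Thm.\,5.4.12]{CTS21}). We include the
proof, since it takes the place of the height pairing.

\begin{lemma}\label{lem:descent}
The kernel and cokernel of $\Br(X)\to\Br(X_\kb)^{G_k}$ have finite exponent.
\end{lemma}

\begin{proof}
The groups $\sO(X_\kb)^\times$ and $\Pic^0(X_\kb)$ are torsion, so their $G_k$-cohomology vanishes
in degrees $\geqslant2$. Also $\rH^1(G_k,\Pic^0(X_\kb))=0$ by Lang's theorem. The Hochschild--Serre
spectral sequence thus gives an exact sequence
\[
0\to\rH^1(G_k,\NS(X_\kb))\to\Br(X)\to\Br(X_\kb)^{G_k}
\xrightarrow{\ \partial\ }\rH^2(G_k,\NS(X_\kb)),
\]
functorial in the smooth projective variety $X$. The first group is finite.

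A class in $\NS(X_\kb)$ of degree zero on every curve is torsion \cite{Matsusaka}. As $\NS(X_\kb)$
is finitely generated, there are a smooth projective $k$-curve $C$, possibly disconnected, and a
morphism $C\to X$ for which $r\colon\NS(X_\kb)\to\NS(C_\kb)$ has finite kernel. The group $G_k$ acts
on both sides through a finite quotient. By Maschke's theorem there is a $G_k$-equivariant map $r'$
in the other direction with $r'r=n$ for some $n\geqslant1$. Since $\Br(C_\kb)=0$, functoriality
gives $r\partial=0$. Hence $n\partial=0$.
\end{proof}

\begin{theorem}\label{thm:Br}
We have $\delta(A)\geqslant0$. If $\delta(A)=0$, then $\Br(X)^\chi$ has finite exponent. If
$\delta(A)>0$, then $\Br(X)^\chi$ contains a copy of $\bbQ/\bbZ$.
\end{theorem}

\begin{proof}
The inequality is immediate from Proposition~\ref{prop:indep}. The cokernel of the inclusion
$V_\ell^\chi/T_\ell^\chi\subseteq(V_\ell/T_\ell)^\chi$ is killed by $|G|$. So
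Lemma~\ref{lem:descent} and Theorem~\ref{thm:structure} give
\[
\Br(X)^\chi\sim\bigoplus_\ell\ker\bigl(\gamma-1\mid V_\ell^\chi/T_\ell^\chi\bigr).
\]
If $\delta(A)>0$, then every $V_\ell^\chi$ contains a line fixed by $\gamma$, so every summand
contains $\bbQ_\ell/\bbZ_\ell$. If $\delta(A)=0$, then $\gamma-1$ is invertible on every
$V_\ell^\chi$, so every summand is finite. For $\ell\neq p$ its order is $|Q(1)|_\ell^{-1}$, which
equals $1$ for almost all $\ell$.
\end{proof}

\section{The Tate--Shafarevich group as the odd part of a Brauer group}\label{sec:Sha}

This section proves Theorem~B\,(ii). We define a map $\psi\colon\rH^1(K,A)\to\Br(L)$ and show
that, up to a fixed multiple, it turns local triviality into membership of $\Br(X)$.

\subsection{The comparison map and its basic properties}

We need two general results on Brauer groups.
\begin{itemize}
\item \emph{Purity} \cite[Thm.\,1.2]{Ces}. If $Y$ is regular, integral and Noetherian, then
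$\Br(Y)$ embeds in the Brauer group of its function field, with image
$\bigcap_{y\in Y^1}\Br(\sO_{Y,y})$.
\item \emph{Artin's theorem} \cite[Thm.\,3.1, Cor.\,3.2]{BrIII}. Let $\sC$ be a regular scheme,
proper and flat of relative dimension one over a complete discrete valuation ring with separably
closed residue field. Then $\Br(\sC)=0$.
\end{itemize}

Let $f\colon Y\to S$ be a morphism with a section $e$ and with $f_*\Gm=\Gm$. Let $\Br_1(Y/S)$ be
the group of classes in $\Br(Y)$ which vanish \'etale locally on $S$. The Leray spectral sequence
gives a map $\lambda\colon\Br_1(Y/S)\to\rH^1(S,\rR^1f_*\Gm)$, functorial in $f$. Because of the
section, all differentials into the bottom row vanish, and so
\begin{equation}\label{eq:Leray}
(e^*,\lambda)\colon\Br_1(Y/S)\xrightarrow{\ \sim\ }\Br(S)\oplus\rH^1(S,\rR^1f_*\Gm).
\end{equation}

Apply this to $B/K$ and its origin. For $\alpha\in\rH^1(K,A)$, let $\theta(\alpha)\in\Br_1(B/K)$ be
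the class which vanishes at the origin and for which $\lambda(\theta(\alpha))$ is the image of
$\alpha$ in $\rH^1(K,\Pic_{B/K})$. By \eqref{eq:iota},
\begin{equation}\label{eq:linear}
[n]_B^*\,\theta(\alpha)=n\,\theta(\alpha)\qquad(n\in\bbZ).
\end{equation}
In particular, $\theta(\alpha)\in\Br(B)^\chi$. Let $\xi\in B(L)$ be the point given by the inclusion
$E\subseteq L$, and define
\[
\psi=\xi^*\circ\theta\colon\rH^1(K,A)\longrightarrow\Br(L)^\chi.
\]

\begin{lemma}\label{lem:generic}
There is an $N\geqslant1$ which kills $\ker\psi$ and for which $N\Br(X)^\chi$ lies in the image of
$\psi$.
\end{lemma}

\begin{proof}
The kernel of $\theta$ is killed by $2$, by \eqref{eq:iota}. The kernel of $\xi^*$ on
$\Br(B)\subseteq\Br(E)$ is killed by $[L:E]$, by \eqref{eq:norm}. This proves the first claim.

Let $\beta\in\Br(X)^\chi$. For $x\in B^1$, the integral closure $R$ of $\sO_{B,x}$ in $L$ is a
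Dedekind domain, finite and free over $\sO_{B,x}$. As $X$ is proper, $\Spec L\to X$ extends to
$\Spec R$. So $\beta\in\Br(R)$, and $\Nm(\beta)\in\Br(\sO_{B,x})$. By purity,
$\Nm(\beta)\in\Br(B)$. The class $b=(1-\iota^*)\Nm(\beta)$ satisfies $\iota^*b=-b$, and
$\xi^*b=2[L:E]\beta$ by \eqref{eq:norm}. It remains to show that a fixed multiple of $b$ lies in the
image of $\theta$.

We first recall why $\Br(B_{K^\sep})\to\Br(B_\Kb)$ is injective (cf.\ \cite[Cor.\,3.4]{DA}). A class
in the kernel vanishes over a finite extension of $K^\sep$, hence fppf locally. By the fppf version
of \eqref{eq:Leray}, it lies in $\Br(K^\sep)\oplus\rH^1_{\mathrm{fppf}}(K^\sep,\Pic_{B/K})$. This
group is zero, because $\Pic_{B/K}$ is smooth.

Now $\iota$ acts trivially on every $H_\ell(B_\Kb)$, since $\rH^2=\bigwedge^2\rH^1$ in $\ell$-adic and
in crystalline cohomology. By Theorem~\ref{thm:structure}, it acts trivially on $n\Br(B_\Kb)$ for some
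$n\geqslant1$ depending only on $B$. Since $\iota^*b=-b$, the class $2nb$ vanishes over $\Kb$, and so it
lies in $\Br_1(B/K)$. Then $4nb=(1-\iota^*)(2nb)$ vanishes at the origin, and its image under $\lambda$
comes from $\rH^1(K,A)$ by \eqref{eq:iota}. So $4nb$ is in the image of $\theta$.
\end{proof}

\subsection{Locally trivial classes are unramified}

\begin{lemma}\label{lem:Neron}
There is an $N\geqslant1$ such that $N\psi(\Sha(A/K))\subseteq\Br(X)^\chi$.
\end{lemma}

\begin{proof}
For $w\in X^1$, let $\sN_w$ be the identity component of the N\'eron model of $B_L$ over
$\sO_w=\sO_{X,w}$. The component groups are finite, and they are trivial unless $w$ is one of the
finitely many points of $X^1$ outside $X^\circ$. So there is an $N\geqslant1$ with
$N\xi\in\sN_w(\sO_w)$ for all $w$.

Let $\alpha\in\Sha(A/K)$ and $w\in X^1$. If the valuation $w$ is trivial on $K$, then $L_w^{\sh}$
contains a separable closure of $K$. Otherwise it restricts to a discrete valuation $v$, and
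$L_w^{\sh}$ contains $K_v^{\sh}$. In both cases $\alpha$ vanishes over $L_w^{\sh}$.

Put $S=\Spec\sO_w$, with generic point $j\colon\Spec L\to S$, and consider $f\colon\sN_w\to S$.
After any \'etale base change, a unit on $\sN_w$ is constant on the generic fibres and so equals its
value along the zero section. Thus $f_*\Gm=\Gm$. The scheme $\sN_w\otimes\sO_w^{\sh}$ is regular and
its special fibre is a principal prime divisor, so it has the same Picard group as its generic fibre.
Comparing stalks, we get $\rR^1f_*\Gm=j_*\Pic_{B_L/L}$. Therefore
\[
\rH^1(S,\rR^1f_*\Gm)=
\ker\bigl(\rH^1(L,\Pic_{B/K})\to\rH^1(L_w^{\sh},\Pic_{B/K})\bigr),
\]
and this group contains the image of $\alpha$. By \eqref{eq:Leray} for $\sN_w/S$ and for $B_L/L$, the
class $\theta(\alpha)_L$ extends to $\Br(\sN_w)$. We evaluate it at the section $N\xi$ and use
\eqref{eq:linear}:
\[
N\psi(\alpha)=(N\xi)^*\theta(\alpha)\in\Br(\sO_w).
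\]
This holds for all $w\in X^1$, so $N\psi(\alpha)\in\Br(X)$ by purity.
\end{proof}

\subsection{Unramified classes are locally trivial}

\begin{lemma}\label{lem:curve}
There is an $N\geqslant1$ such that $N\alpha\in\Sha(A/K)$ for every $\alpha\in\rH^1(K,A)$ with
$\psi(\alpha)\in\Br(X)$.
\end{lemma}

\begin{proof}
Let $X^\circ_K$ and $B^\circ$ be the generic fibres of $X^\circ$ and $\sB^\circ$ over $\sY$. We begin
by choosing a curve, independently of $\alpha$. Over $\Kb$, the variety $B$ is a quotient of the
Jacobian of a smooth projective connected curve \cite[Thm.\,10.1]{MilneJV}. Map this curve to $B_\Kb$
through its Jacobian, and translate so that the image meets $B^\circ_\Kb$. As $X^\circ_K\to B^\circ$ is
finite and surjective, the generic point of some finite cover $C$ of this curve lifts to $X^\circ_K$.
The Jacobian of $C$ still surjects onto $B_\Kb$, so the dual map $A_\Kb\to\Pic^0_C$ has finite kernel.
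By Poincar\'e reducibility, it has a left inverse up to a positive integer, and this extends to
$\Pic_C\cong\Pic^0_C\times\bbZ$. These data descend to a finite extension $K'/K$. We obtain a smooth
projective geometrically connected curve $C/K'$ with a rational point, and a $K$-morphism
$h\colon C\to B$, such that
\begin{itemize}
\item[(a)] the restriction of $h$ to the generic point of $C$ factors through $X^\circ_K$;
\item[(b)] there are a homomorphism $u\colon\Pic_{C/K'}\to A_{K'}$ and an integer $n\geqslant1$ with
$u\circ h^*=n$ on $A_{K'}$.
\end{itemize}
We claim that $N=n\cdot[K':K]!$ works.

Suppose that $\psi(\alpha)=\beta\in\Br(X)$. The pull-backs of $\theta(\alpha)$ and $\beta$ to the regular
integral scheme $X^\circ_K$ agree at its generic point, so they are equal. Let $v$ be any discrete
valuation of $K$. Let $M$ be the completion of $K_v^{\sh}$, and let $M'$ be a compositum of $M$ and $K'$
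over $K$. Then $M'$ is a complete discretely valued field with separably closed residue field. By
\cite{Lipman}, $C_{M'}$ has a regular proper flat model $\sC$ over its valuation ring.

By (a), the image of $h^*\theta(\alpha)$ in $\Br(M'(C))$ is the pull-back of $\beta$ along a morphism
$\Spec M'(C)\to X$. As $X$ is proper, this morphism extends to the local ring of every point of $\sC^1$.
By purity the class lies in $\Br(\sC)$, which is zero by Artin's theorem. Hence $h^*\theta(\alpha)=0$ in
$\Br(C_{M'})$. Applying $\lambda$ and then $u$, we find $n\alpha=0$ in $\rH^1(M',A)$.

The order of a torsor under an abelian variety divides the degree of any finite extension, separable or
not, over which it has a point \cite[Prop.\,5]{LT}. As $[M':M]\leqslant[K':K]$, the torsor $N\alpha$ has
a point over $M$. Finally, a smooth variety over a Henselian discretely valued field has a rational point
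as soon as it has one over the completion \cite[\S3.6, Cor.\,10]{BLR}. So $N\alpha$ vanishes over
$K_v^{\sh}$.
\end{proof}

Together, the three lemmata give Theorem~B\,(ii).

\begin{theorem}\label{thm:Sha}
For some $N\geqslant1$, the map $N\psi$ restricts to a homomorphism $\Sha(A/K)\to\Br(X)^\chi$ whose kernel
and cokernel have finite exponent.
\end{theorem}

\begin{proof}
Let $N$ be a common multiple of the integers in Lemmata~\ref{lem:generic}, \ref{lem:Neron}
and~\ref{lem:curve}. The homomorphism is defined by Lemma~\ref{lem:Neron}, and its kernel is killed by
$N^2$ by Lemma~\ref{lem:generic}. Given $\beta\in\Br(X)^\chi$, that lemma also provides an $\alpha$ with
$\psi(\alpha)=N\beta$. Then $N\alpha\in\Sha(A/K)$ by Lemma~\ref{lem:curve}, and $N\psi(N\alpha)=N^3\beta$.
\end{proof}

\section{The obstruction to the BSD rank conjecture at all primes}\label{sec:end}

It remains to pass from finite exponent to finiteness away from $p$. This is the usual finiteness of the
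Selmer group.

\begin{lemma}\label{lem:Selmer}
If $p\nmid n$, then $\Sha(A/K)[n]$ is finite.
\end{lemma}

\begin{proof}
Lift $\alpha\in\Sha(A/K)[n]$ to $c\in\rH^1(K,A[n])$. For $y\in\sY^1$, the group
$A(K_y^{\sh})=\sA(\sO_{\sY,y}^{\sh})$ is $n$-divisible, because multiplication by $n$ on $\sA$ is \'etale
and surjective. By the Kummer sequence, $c$ vanishes over $K_y^{\sh}$. By purity of the branch locus, $c$
comes from $\rH^1(\sY,\sA[n])$. This group is finite, since $\sY$ is a variety over a finite field and
$p\nmid n$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{thm:Br} gives $\delta(A)\geqslant0$, which is the asserted inequality.
Theorem~\ref{thm:Sha} gives $\Sha(A/K)\sim\Br(X)^\chi$, so the alternative of Theorem~\ref{thm:Br} holds
for $\Sha(A/K)$ too.

If (4) holds, then $\Sha(A/K)$ has finite exponent. This gives (2) and (3), and (1) and (1$'$) follow by
Lemma~\ref{lem:Selmer}. If (4) fails, then $\Sha(A/K)$ contains
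$\bbQ/\bbZ=\bigoplus_\ell\bbQ_\ell/\bbZ_\ell$, so (1), (1$'$), (2) and (3) all fail.
\end{proof}

\end{document}
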